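# Annular Khovanov homology and the stable crossing number of a twist family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_n$ be obtained from a knot $K$ by $n$ full twists along an unknot, with wrapping number $\eta\ge2$ and winding number $\omega$. Baker and Motegi conjectured that the crossing number of $K_n$ is asymptotic to $\eta(\eta-1)n$ and, more weakly, that it grows linearly. We prove the weak conjecture for every twist family. We prove the sharp conjecture, with bounded error, for a class that contains all families with $\eta\le\omega+4$ and is closed under satellite operations. In general we show that it follows from the categorified wrapping number conjecture.

## 1. Introduction

Let $K\subset S^3$ be a knot and $c$ a disjoint unknot. Identify the exterior $V$ of $c$ with $A\times I$, where $A$ is a planar annulus. Let $K_n$ be the result of $n$ full twists along $c$.

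The *wrapping number* $\eta$ is the least number of points in which $K$ meets a meridian disk of $V$. The *winding number* $\omega\geq 0$ is the algebraic intersection number. The *meridional norm* $x$ is the Thurston norm of the class of a punctured meridian disk in the exterior of $K\cup c$. For $\eta\ge2$ we have $x=\eta-1$ if $\omega=\eta$, and $\omega+1\le x\le\eta-1$ otherwise [BM, Lemma 2.2].

Write $\operatorname{cr}$ for crossing number and put
$$\underline c_s=\liminf_{n\to\infty}\operatorname{cr}(K_n)/n .$$
The obvious diagrams give
$$\operatorname{cr}(K_n)\le\eta(\eta-1)|n|+O(1).\tag{1}$$

### Previous results

The *Stable Crossing Number Conjecture* of Baker and Motegi [BM] says that $\operatorname{cr}(K_n)/n\to\eta(\eta-1)$. Their *Weak Stable Crossing Number Conjecture* says that $\underline c_s>0$ whenever $\eta\ge2$.

Their main theorem [BM, Theorem 3.2] gives
$$\underline c_s\ge\omega x.\tag{2}$$
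This proves the conjecture when $\omega=\eta$. When $\omega<\eta$ it never matches (1), and when $\omega=0$ it gives nothing. They also prove the conjecture for $(\eta,\omega)=(2,0)$ under a hypothesis on HOMFLYPT polynomials. To my knowledge, these are the best general results so far.

### New results

**Theorem 1.** *Let $\{K_n\}$ be a twist family with $\eta\ge2$.*

1. *If $\eta\le x+3$, then*
$$\operatorname{cr}(K_n)=\eta(\eta-1)|n|+O(1).$$
*This applies whenever $\eta\le\omega+4$, and in particular whenever $\eta\le5$.*
2. *If $\eta>x+3$, then*
$$\underline c_s\ge(x+2)(x+3)\ge(\omega+3)(\omega+4).$$

*In particular, the Weak Stable Crossing Number Conjecture is true.*

This strictly improves (2) for every family with $\omega<\eta$. For instance, [BM, Example 3.4] has $(\eta,\omega,x)=(9,1,8)$. There the growth rate is placed between $8$ and $72$, and Theorem 1 shows that it equals $72$.

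The proof uses annular Khovanov homology $AKh$ [APS], with coefficients in $\mathbb F=\mathbb Z/2$. Let $\kappa(K)$ be the largest annular degree in which $AKh(K)$ is nonzero. One always has $\kappa\le\eta$. Our main estimate is the following.

**Theorem 2.** *Suppose $K\subset V$ has a diagram in $A$ with $N$ crossings, and let $\kappa=\kappa(K)$. For all $|n|\ge2N+5$,*
$$\operatorname{cr}(K_n)\ \ge\ \kappa(\kappa-1)|n|-2N-\kappa-2 .$$

The same method controls $\kappa$ under satellite operations.

**Theorem 3.** *Let $P\subset A\times I$ be a knot, $k\subset V$ a framed knot, and $P(k)\subset V$ the satellite. Then $\kappa(P(k))\ge\kappa(P)\,\kappa(k)$.*

To obtain Theorem 1 we need a topological lower bound for $\kappa$. Define
$$\nu(K)=\min_F\big(4\,g(F)+|F\cap K|\big),$$
where $F$ runs over connected orientable surfaces properly embedded in $V$, transverse to $K$, and bounded by one meridian of $V$.

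**Proposition 4.** *If $\eta\ge2$, then $\kappa\ge\nu\ge\min(\eta,x+3)$.*

The idea of bounding $\kappa$ through the double branched cover is Grigsby's; see the account in [Ma]. Proposition 4 may therefore be known to experts, and we include a proof. The analogous bound with $2g$ in place of $4g$ is due to Xie and Zhang [XZ].

*Proof of Theorem 1.* Combine (1), Theorem 2 and Proposition 4. For the statements involving $\omega$, use the relations between $x$, $\omega$ and $\eta$ above, together with $\eta\equiv\omega\pmod 2$. ∎

Call a knot in $V$ *sharp* if $\kappa=\eta$. By Theorem 2, every sharp knot satisfies the Stable Crossing Number Conjecture with bounded error.

**Corollary 5.** *Let $K=P(k)\subset V$, where $P$ and $k$ have wrapping numbers $\eta_P,\eta_k\ge2$. Twist both $K$ and $k$ along $c$.*

1. *If $P$ and $k$ are sharp, then so is $K$, and $\operatorname{cr}(K_n)>\eta_P^2\operatorname{cr}(k_n)$ for all large $|n|$.*
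2. *If $\kappa(P)\kappa(k)>\eta_k$, then $\operatorname{cr}(K_n)>\operatorname{cr}(k_n)$ for all large $|n|$. The hypothesis holds for every such $P$ when $\eta_k\le2\omega_k+7$, where $\omega_k$ is the winding number of $k$.*

*Proof.* In case 1, Theorem 3 gives $\eta_P\eta_k\le\kappa(K)\le\eta(K)\le\eta_P\eta_k$. Theorem 2 and (1) then give
$$\operatorname{cr}(K_n)-\eta_P^2\operatorname{cr}(k_n)\ge\eta_P\eta_k(\eta_P-1)|n|-O(1).$$
In case 2 we have $\kappa(K)>\eta_k$, so the lower bound for $K_n$ in Theorem 2 grows faster than the upper bound (1) for $k_n$. Finally, Proposition 4 gives $\kappa(P)\kappa(k)\ge2\min(\eta_k,\omega_k+4)$. ∎

Thus the conjecture holds for every iterated satellite built from knots with $\eta\le x+3$. In this class $\eta-x$ is unbounded: iterated Whitehead doubles of the core have $x=1$ and $\eta=2^m$.

Baker and Motegi obtained the inequality in Corollary 5(1) when winding equals wrapping for both $P$ and $k$. They obtained the inequality in Corollary 5(2) when $\omega_P\omega_k\ge\eta_k$. Martin [Ma] had shown that sharpness is preserved by string link patterns.

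**What remains open.** I do not prove the Stable Crossing Number Conjecture in full. The *categorified wrapping number conjecture*, taken over $\mathbb F$, asserts that every annular link is sharp; see [Ma, DZ] for known cases. By Theorem 2 it implies the Stable Crossing Number Conjecture. Its Kauffman bracket analogue was recently disproved by Ren [Re], by a knot with $(\eta,\omega)=(4,0)$. Theorem 1 covers that knot.

## 2. A grading bounded by the crossing number

All homology has coefficients in $\mathbb F$. A generator of the Khovanov complex [Kh] of an unoriented diagram is a resolution whose circles are labelled $1$ or $X$. Let $n_0$ and $n_1$ be its numbers of $0$- and $1$-smoothings. Let $\tau$ be the number of labels $1$ minus the number of labels $X$. Put
$$h=\tfrac12(n_1-n_0),\qquad q=\tau+h,\qquad u=q-3h=\tau+n_0-n_1 .$$
The differential raises $h$ by one and preserves $q$. The second and third Reidemeister moves preserve $(h,q)$.

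If the diagram is oriented with writhe $w$, the usual gradings are $i=h+w/2$ and $j=q+3w/2$. Hence $u=j-3i$, and $Kh$ with its $u$-grading is an invariant of unoriented links.

The next lemma also follows from the spanning tree model of [CK, We].

**Lemma 6.** *If a link has a connected diagram with $N$ crossings, its Khovanov homology is supported in $|u|\le N+1$.*

*Proof.* Induct on $N$. A circle has $u=\pm1$.

If some crossing is nugatory, untwisting it gives a connected diagram of the same link with $N-1$ crossings.

Otherwise, choose any crossing. Both of its smoothings are connected. The complex is the mapping cone of a map between the complexes of these smoothings, with $u$ shifted by $+1$ and $-1$ respectively. The long exact sequence completes the induction. ∎

For a diagram in $A$, the *annular degree* of a generator is the contribution to $\tau$ of the essential circles. The differential does not increase this degree, and $AKh$ is the homology of the associated graded complex. We use the following standard facts.

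- $AKh\ne0$, because there is a spectral sequence from $AKh$ to $Kh$.
- All annular degrees are congruent to $\omega$ modulo $2$.
- $\kappa\le\eta$, because some diagram meets a spanning arc of $A$ in $\eta$ points.
- Exchanging the two labels on all essential circles commutes with the annular differential. So the set of annular degrees of $AKh$ is symmetric about $0$.
- Mirroring dualizes the complex, so it preserves $\kappa$.

## 3. A nonvanishing criterion for satellites

We first simplify the complex of a pattern until it involves at most $\kappa$ essential circles. We then show that an extremal class in the homology of the $\kappa$-fold parallel of a companion survives in the homology of the satellite.

### 3.1. The annular cobordism category

Let $\mathcal B$ be Bar-Natan's dotted cobordism category [BN1] of $A$ over $\mathbb F$, completed under finite direct sums and images of idempotents.

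Its basic objects are $Z\{s\}$, where $Z\subset A$ is a closed $1$-manifold and $s\in\frac12\mathbb Z$ is a shift of $q$-degree. Morphisms $Z\{s\}\to Z'\{s'\}$ are linear combinations of dotted cobordisms $S\subset A\times[0,1]$ with
$$\chi(S)-2\,\#\{\text{dots}\}=s-s'.$$
They are taken up to isotopy and the usual local relations: a sphere is $0$, a dotted sphere is $1$, two dots on a component give $0$, and necks may be cut along compressing disks.

A diagram $D\subset A$ gives a complex $[\![D]\!]$ over $\mathcal B$. A resolution $D_v$ with $(n_1-n_0)/2=p$ contributes $D_v\{p\}$ in homological degree $p$. Applying the functor $Z\mapsto AKh(Z)$ to $[\![D]\!]$ gives the annular Khovanov complex.

Let $O^m$ denote $m$ concentric essential circles, with $O^0=\emptyset$. Delooping [BN2] replaces an inessential circle by the two shifts $\{1\}$ and $\{-1\}$. So each $Z\{s\}$ is isomorphic to a sum of objects $O^m\{s'\}$.

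By neck-cutting, morphisms between such objects are spanned by unions of dotted incompressible annuli. These are products of $S^1$ with dotted crossingless matchings (compare [Ru, GLW]). In particular, morphism spaces are finite-dimensional. Moreover,
$$\operatorname{End}(O^m\{s\})=\mathbb F\cdot\mathrm{id}+\mathcal I,$$
where $\mathcal I$ is spanned by the morphisms that factor through some $O^l\{s\}$ with $l<m$. Indeed, the degree condition forbids dots, and every matching other than the identity has a turnback.

The part of $AKh(O^m\{s\})$ in annular degree $m$ is a line, in $q$-degree $m+s$. The ideal $\mathcal I$ acts on it by zero. The action on this line is therefore a ring homomorphism
$$\varepsilon\colon\operatorname{End}(O^m\{s\})\to\mathbb F\qquad\text{with kernel }\mathcal I .$$

Write $(O^m\{s\},e)$ for the image of an idempotent $e$. We call $m$ its *width* and $s$ its *shift*. A morphism $(O^m\{s\},e)\to(O^m\{s\},e')$ is an element $f\in\operatorname{End}(O^m\{s\})$ with $f=e'fe$.

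**Lemma 7.** *Let $D\subset A$ be a knot diagram with $N$ crossings, and let $\kappa=\kappa(D)$. Then $[\![D]\!]$ is homotopy equivalent to a finite complex $C$ whose terms are sums of objects $(O^m\{s\},e)$, with the following properties.*

1. *Each idempotent $e$ lies in $\mathrm{id}+\mathcal I$.*
2. *Each component of the differential between summands of equal width and equal shift lies in $\mathcal I$.*
3. *The largest width that occurs is $\kappa$.*
4. *A summand with shift $s$ in homological degree $p$ satisfies $|s-3p|\le2N+1$.*

*Proof.* Morphism spaces in $\mathcal B$ are finite-dimensional and idempotents split. So every object is a finite sum of indecomposables. Each indecomposable has a local endomorphism ring, in which every element is invertible or nilpotent.

Deloop $[\![D]\!]$ and split each resulting $O^{m'}\{s\}$ into indecomposables. Whenever a component of the differential between two indecomposables is an isomorphism, cancel the pair by Gaussian elimination [BN2]. The process ends with a complex $C$ in which no such component is an isomorphism.

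Each remaining summand $Y$ came from some $O^{m'}\{s\}$. Keep this $s$, and write $Y\cong(O^m\{s\},e)$ with $m$ as small as possible.

(1) Suppose $\varepsilon(e)=0$. Then $\mathrm{id}_Y$ is a sum of endomorphisms of $Y$, each factoring through some $O^l\{s\}$ with $l<m$. Since $\operatorname{End}(Y)$ is local, one of them is invertible. Then $Y$ is a summand of that $O^l\{s\}$, contrary to the choice of $m$. Hence $\varepsilon(e)=1$.

(2) Let $f\colon(O^m\{s\},e)\to(O^m\{s\},e')$ be such a component, and suppose $\varepsilon(f)=1$. The morphism $g=ee'$ goes in the opposite direction, and $\varepsilon(gf)=\varepsilon(fg)=1$. So $gf$ and $fg$ are not nilpotent, and hence are invertible. Then $f$ is an isomorphism, a contradiction.

(3) Let $m$ be the largest width, and apply $AKh$ to $C$. The result vanishes in annular degrees above $m$. By (1), in annular degree $m$ it has one generator for each summand of width $m$. The differential vanishes on these generators: by (2) when the shifts agree, and by the $q$-grading when they differ. Thus $m=\kappa$.

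(4) We have $s=p+t$, where $|t|$ is at most the number of circles in a resolution of $D$. This number is at most $N+1$, because $D$ is connected. Since $|2p|\le N$, we get $|s-3p|=|t-2p|\le2N+1$. ∎

### 3.2. The satellite spectral sequence

Let $J$ be a knot diagram, either in the plane or in an annulus. Identify $A$ with the blackboard-framed band along $J$. A diagram $D\subset A$, with its crossings placed away from the overlaps of the band, then gives a satellite diagram $J*D$.

Let $H$ denote $Kh$ if $J$ is planar. If $J$ is annular, let $H$ denote the part of $AKh$ in one fixed annular degree. For a generic closed $1$-manifold $Z\subset A$, put
$$\Phi(Z)=H(J*Z),$$
bigraded by $(h,q)$.

A cobordism in $A\times[0,1]$ gives an orientable link cobordism between the corresponding satellites. Over $\mathbb F$, a dotted link cobordism induces a map on $Kh$ that depends only on its isotopy class rel boundary [Ja, BN1]. The same holds for annular link cobordisms and $AKh$ [GLW]. The local relations of $\mathcal B$ hold for these maps, since each relation can be moved into a small ball away from the overlaps.

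Every curve in the band projects to an immersed curve, so the resulting movies contain no first Reidemeister move. The maps therefore preserve $h$ and change $q$ by $\chi-2\,\#\{\text{dots}\}$. Thus $\Phi$ extends to an additive functor from $\mathcal B$ to bigraded vector spaces. Cabling functors of this kind appear in [GLW, HRW].

Filter the complex of $J*D$ by the contribution $p$ of the crossings of $D$ to the homological degree. The resulting spectral sequence converges to $H(J*D)$, and its first page is the complex $\Phi([\![D]\!])$. Consequently,
$$E_2\cong\text{the homology of }\Phi(C).\tag{3}$$
We write $h$ for the homological degree internal to $\Phi$, so the total homological degree is $p+h$. The differential $d_r$ preserves the total $q$-degree and sends
$$(p,h)\longmapsto(p+r,\ h-r+1).\tag{4}$$

Take $D$, $C$ and $\kappa$ as in Lemma 7, and assume $\Phi(O^\kappa)\ne0$. Make the following choices.

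- Let $q_0$ be the least $q$-degree of $\Phi(O^\kappa)$. Let $h_0$ be the least $h$ with $\Phi(O^\kappa)^{h,q_0}\ne0$.
- Let $s_0$ be the least shift of a summand of $C$ of width $\kappa$. Let $p_0$ be the least homological degree of a summand of width $\kappa$ and shift $s_0$.

Put $h_*=p_0+h_0$ and $q_*=s_0+q_0$.

**Proposition 8.** *Suppose that for every summand of $C$, with shift $s$ and homological degree $p$, and for every $l<\kappa$,*
$$\Phi(O^l)^{h,q}=0\quad\text{whenever}\quad s+q=q_*\ \text{ and }\ |p+h-h_*|\le1.\tag{$*$}$$
*Then $H(J*D)^{h_*,q_*}\ne0$.*

*Proof.* Let $W$ be the part of $\Phi(C)$ with total $q$-degree $q_*$ and total homological degree $h_*-1$, $h_*$ or $h_*+1$.

Summands of width less than $\kappa$ contribute nothing to $W$, by $(*)$. Summands of width $\kappa$ and shift $s>s_0$ contribute nothing, because their $q$-degrees are at least $s+q_0>q_*$. So only summands of width $\kappa$ and shift $s_0$ contribute. In particular, $W$ is supported in
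$$p\ge p_0,\qquad h\ge h_0.\tag{5}$$

Consider one of these summands. By $(*)$, every element of $\mathcal I$ acts as zero on $\Phi(O^\kappa\{s_0\})$ in the bidegrees where this summand contributes to $W$. By Lemma 7(1), its idempotent acts there as the identity. Hence $W$ is nonzero at $(p_0,h_0)$.

By Lemma 7(2), the differentials of $\Phi(C)$ between terms of $W$ vanish. So (3) shows that $E_2$ is nonzero at $(p_0,h_0)$ in $q$-degree $q_*$.

Now let $r\ge2$. By (4), a differential $d_r$ leaving this position ends at $h<h_0$, and one arriving there starts at $p<p_0$. Both positions have total homological degree $h_*\pm1$, so the groups there vanish by (3) and (5). The nonzero group therefore survives to $E_\infty$. ∎

## 4. Proofs of Theorems 2 and 3

### Proof of Theorem 2

The inequality is trivial if $\kappa\le1$, so assume $\kappa\ge2$. After mirroring, we may assume $n>0$.

Let $D$ be the given diagram, and let $J$ be the planar unknot diagram with $n$ positive curls. Its blackboard band is an unknotted annulus with $n$ full twists. So $J*D$ represents $K_n$, and $J*O^l$ represents the torus link $T(l,nl)$. We apply Proposition 8 with $H=Kh$.

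*The extremal class.* Orient the strands of $J*O^\kappa$ in parallel. This diagram has $n\kappa^2$ crossings, all positive. Its all-$0$ resolution is the Seifert resolution. That resolution has $\kappa(n+1)$ circles, and every crossing joins two different circles. Hence a resolution with $b\ge1$ one-smoothings has at most $\kappa(n+1)+b-2$ circles.

It follows that the all-$0$ resolution with every circle labelled $X$ has strictly smaller $q$-degree than every other generator. It therefore gives a nonzero homology class. (This is the class used by Plamenevskaya [Pl].) Its bidegree is $(h_0,q_0)$, so
$$q_0-3h_0=n\kappa^2-\kappa(n+1)=n\kappa(\kappa-1)-\kappa .$$
Put $u_*=q_*-3h_*$. Lemma 7(4) gives
$$u_*\ge n\kappa(\kappa-1)-\kappa-2N-1.\tag{6}$$

*Verification of $(*)$.* For $l\ge1$, the link $T(l,nl)$ has a connected diagram with $nl(l-1)$ crossings. By Lemma 6, for $1\le l<\kappa$ the space $\Phi(O^l)$ is supported in
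$$q-3h\le n(\kappa-1)(\kappa-2)+1 .$$
The same holds for $\Phi(O^0)=\mathbb F$.

Suppose $(*)$ fails for some $s,p,l,h,q$. Then, using Lemma 7(4) again,
$$u_*-3\le(q-3h)+(s-3p)\le n(\kappa-1)(\kappa-2)+2N+2 .$$
Together with (6), this gives
$$2n(\kappa-1)\le4N+\kappa+6 .$$
But $n\ge2N+5$ and $\kappa\ge2$ imply
$$2n(\kappa-1)\ge4N+10(\kappa-1)>4N+\kappa+6 .$$
This contradiction proves $(*)$.

By Proposition 8, $Kh(K_n)$ is nonzero in $u$-degree $u_*$. Applying Lemma 6 to a minimal diagram of $K_n$ gives $\operatorname{cr}(K_n)\ge u_*-1$. Now (6) proves the theorem. ∎

### Proof of Theorem 3

Let $r=\kappa(P)$. We may assume that $r\ge1$ and $\kappa(k)\ge1$. Let $D$ be a diagram of $P$. Let $J$ be an annular diagram of $k$ whose blackboard framing is the given framing. Put $a_m=\kappa(J*O^m)$, with $a_0=0$.

We use Martin's annular version [Ma, Theorem 3.1] of the Batson–Seed spectral sequence, with weights $0,1\in\mathbb F$. For an annular link $L_1\cup L_2$, it runs from $AKh(L_1\cup L_2)$ to $AKh(L_1)\otimes AKh(L_2)$ and preserves annular degree. Hence
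$$a_{m+1}\ge a_m+\kappa(k).$$
It follows that $a_r\ge r\,\kappa(k)$, and that $a_l<a_r$ for $l<r$.

Let $H$ be the part of $AKh$ in annular degree $a_r$. Then $\Phi(O^r)\ne0$, while $\Phi(O^l)=0$ for all $l<r$. So $(*)$ holds, and Proposition 8 gives $H(J*D)\ne0$. Therefore $\kappa(P(k))\ge a_r\ge\kappa(P)\kappa(k)$. ∎

## 5. Proof of Proposition 4

We first show that $\nu\ge\min(\eta,x+3)$. Let $F$ be as in the definition of $\nu$, with genus $g$ and with $|F\cap K|=b$. If $g=0$, then $b\ge\eta$. If $g\ge1$, the punctured surface represents the class that defines $x$, so $2g-1+b\ge x$. Hence $4g+b\ge x+3$.

It remains to prove that $\kappa\ge\nu$.

Let $\pi\colon\Sigma\to S^3$ be the double cover branched over $K$, with covering involution $\iota$. The manifold $\Sigma$ is a rational homology sphere. The link $\tilde c=\pi^{-1}(c)$ has $\ell=1$ component if $\omega$ is odd, and $\ell=2$ components if $\omega$ is even. Its exterior is $M=\pi^{-1}(V)$.

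Let $\tilde\Delta$ be the preimage of an oriented meridian disk of $V$. Let $\alpha=[\tilde\Delta]\in H_2(M,\partial M)$, and write $\|\alpha\|$ for its Thurston norm.

A *Seifert surface* will mean a compact, oriented, properly embedded surface in $M$ that has no closed components and whose oriented boundary is isotopic to $\partial\tilde\Delta$.

### 5.1. Passing from the cover to $V$

**Lemma 9.** *Every Seifert surface $S$ satisfies $\nu\le2-\chi(S)$. Consequently $\nu\le\|\alpha\|+2$.*

*Proof.* The second statement follows from the first. Take a norm-minimizing representative of $\alpha$. Cap off its inessential boundary curves, join adjacent oppositely oriented boundary curves by annuli, and discard closed components. This produces a Seifert surface with $-\chi\le\|\alpha\|$.

For the first statement, foliate $\partial V$ by longitudes and lift the foliation to $\partial M$. Call a Seifert surface $S$ *admissible* if $\partial S$ is positively transverse to this foliation and $S$ is transverse to $\iota S$. Every Seifert surface is isotopic to an admissible one. (At a fixed point of $\iota$, a generic tangent plane is not $\iota$-invariant.)

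Choose an admissible $S$ with $\chi(S)$ maximal. Subject to this, choose it so that $S\cap\iota S$ has as few components as possible. It suffices to prove the inequality for this $S$. It is incompressible, since compressing and discarding any closed component would increase $\chi$.

*Step 1: no disk $E\subset\iota S$ in the interior of $M$ satisfies $E\cap S=\partial E$.*

Suppose $E$ is such a disk. Then $\gamma=\partial E$ bounds a disk $E'\subset S$. Let $G$ be the closure of $S\setminus E'$. Take a nearby parallel copy $E_1$ of $E$ that is disjoint from $\iota S$ and has $E_1\cap S=\partial E_1\subset G$. Form $S_1$ from $S$ by replacing the subdisk bounded by $\partial E_1$ with $E_1$. Then $S_1$ is a Seifert surface with the same boundary and Euler characteristic as $S$.

We claim that $E_1\cap\iota E_1=\emptyset$. Note that $E\cap\iota E=\gamma\cap\iota\gamma$. If $\iota\gamma\ne\gamma$, this set is empty, and the claim holds when $E_1$ is close enough to $E$.

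If $\iota\gamma=\gamma$, then $\iota E=E'$, and we need only check the claim near $\gamma$. There $S\cup\iota S$ divides a neighbourhood of $\gamma$ into four quadrants. The disk $E_1$ lies in the quadrant between $E$ and $G$. The disk $\iota E_1$ lies in the quadrant between $E'$ and $\iota G$. These quadrants are opposite, and neither disk meets $\gamma$. This proves the claim.

We also have $E_1\cap\iota S=\iota E_1\cap S=\emptyset$. So $S_1\cap\iota S_1$ consists of some of the components of $S\cap\iota S$, and it omits $\gamma$. After smoothing its corner, $S_1$ contradicts the choice of $S$. This completes Step 1. Applying $\iota$ gives the same statement with $S$ and $\iota S$ exchanged.

*Step 2: the double curve sum.*

Orient $\iota S$ using $\iota$. Let $R$ be the oriented cut-and-paste sum of $S$ and $\iota S$, formed equivariantly. Then $\iota$ preserves $R$ and its orientation, and $\chi(R)=2\chi(S)$.

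The surface $R$ has no sphere components. To see this, cut $S$ and $\iota S$ into pieces along their intersection. A piece adjacent to an arc of intersection meets $\partial M$. So a closed component of $R$ is assembled from pieces glued along circles. If it were a sphere, one of these pieces would be a disk, contrary to Step 1.

Since $\iota$ preserves the orientations of both $R$ and $M$, the quotient $Q=R/\iota$ is an oriented surface in $V$ transverse to $K$. The curves of $\partial Q$ are positively transverse to the longitudes, and together they represent twice the meridian. So $\partial Q$ consists of two coherently oriented meridians.

A connected, oriented, properly embedded surface represents either zero or a primitive class. Hence these two meridians lie on different components $F_1,F_2$ of $Q$. All other components of $Q$ are closed, and their preimages have $\chi\le0$ because $R$ contains no sphere. By the Riemann–Hurwitz formula,
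$$\sum_{i=1}^2\big(2-4g(F_i)-|F_i\cap K|\big)=\sum_{i=1}^2\chi(\pi^{-1}F_i)\ge\chi(R)=2\chi(S).$$
Thus $4g(F_i)+|F_i\cap K|\le2-\chi(S)$ for some $i$. ∎

### 5.2. Floer homology

We use two known results.

**(F1)** (Roberts [Ro, Proposition 1.1] for odd $\omega$; Grigsby–Wehrli [GW, Theorem 2.1 and §2] in general.) There is a spectral sequence over $\mathbb F$ from $AKh$ of the mirror image of $K$ to
$$\widehat{HFK}(\Sigma,\tilde c)\quad\text{if }\ell=2,\qquad\qquad\widehat{HFK}(\Sigma,\tilde c)\otimes\Theta\quad\text{if }\ell=1 .$$
Here $\Theta$ has two generators, in Alexander gradings $\pm\frac12$. The spectral sequence respects annular degree, which corresponds up to sign to twice the Alexander grading defined by $\alpha$.

**(F2)** (Ni [Ni, Theorem 1.1]; see also [Ju].) Link Floer homology detects the Thurston norm for links in rational homology spheres. In our setting, if $M$ is irreducible with incompressible boundary, then $\widehat{HFK}(\Sigma,\tilde c)$ is nonzero in Alexander grading $(\|\alpha\|+\ell)/2$.

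Suppose first that $K$ has no local knot. That is, every ball in $V$ that meets $K$ in a single arc meets it in an unknotted arc.

*The manifold $M$ is irreducible.* Otherwise, the equivariant sphere theorem for involutions [KT] gives an essential sphere that is either disjoint from its image under $\iota$, or invariant and transverse to the fixed set. Since $V$ contains no projective plane, this sphere projects to a sphere meeting $K$ in zero or two points. The projected sphere bounds a ball in $V$.

In the first case the ball misses $K$, because $\eta>0$. In the second case it meets $K$ in an unknotted arc. In both cases the original sphere bounds a ball in $M$, a contradiction.

*The boundary of $M$ is incompressible.* Otherwise $M$ is a solid torus, and a meridian disk of $M$ is a Seifert surface. Lemma 9 then gives $\nu\le1$. But the definition of $\nu$ gives $\nu\ge\min(\eta,4)\ge2$.

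Now (F1), (F2) and Lemma 9 give
$$\kappa\ge(\|\alpha\|+\ell)+(2-\ell)=\|\alpha\|+2\ge\nu .$$

In general, additivity of knot genus shows that $K$ is obtained by tying finitely many local knots in a knot $K'\subset V$ that has none. Local knots can be tied in small balls away from any given surface. So $\nu(K)\le\nu(K')$ and $2\le\eta(K)\le\eta(K')$.

Moreover, $K=P(K')$ for a pattern $P$ of winding number one, and $\kappa(P)\ge1$ by the facts listed in Section 2. Theorem 3 and the case already proved give
$$\kappa(K)\ge\kappa(K')\ge\nu(K')\ge\nu(K).$$
This proves Proposition 4, and with it Theorem 1 and Corollary 5. ∎
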